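\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Training at depth proportional to width]{The training limit of neural networks whose depth is proportional to their width}
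\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully connected neural networks with smooth shaped activations when the width $N$ and the depth $L$ tend to infinity with $L/N\to\tau\in[0,\infty)$, and prove that their training has a limit.

The main step is a limit theorem for the network as a function of all of its weights. Up to a rotation of the parameter space, this function converges with all its derivatives, uniformly on balls of the size explored by training, to a random smooth map on a Hilbert space. The limit is built from one explicit matrix-valued diffusion.

It follows that the outputs, the feature kernel and the neural tangent kernel converge jointly in law along gradient descent with arbitrary step sizes, and along gradient flow on every bounded time interval. Training is lazy if and only if $\tau=0$. For $\tau>0$ the tangent kernel is random and the features move at order one. For odd activations such as $\tanh$, the limit is the same for all symmetric sub-Gaussian weights.
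\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Deep and wide networks beyond initialisation}

At fixed depth and large width, gradient descent on a neural network reduces to regression with a deterministic kernel, the \emph{neural tangent kernel} (NTK) \cite{JGH}. The network stays close to its linearisation and does not learn features, a behaviour known as \emph{lazy training} \cite{COB}. Mu\c{c}a Cirone, Hamdan and Salvi \cite{MHS} recover this kernel as the leading term of a genus expansion. For polynomial activations and general weights, they bound the mean squared error at initialisation by $C_L/N$, where $N$ is the width and $L$ the depth.

The dependence on $L$ cannot be removed. For ReLU networks, Hanin and Nica \cite{HN} showed that the variance of the NTK and the mean of its first update are governed by $L/N$ (see also \cite{SK}, and \cite{MEKS} for recent experiments). Corrections to lazy training have been computed order by order in $1/N$ \cite{DG,HY} and in $L/N$ \cite{RYH}. When $L/N$ is of order one, such expansions can no longer be truncated. Li, Nica and Roy \cite{LNR} treated this \emph{proportional limit} at initialisation. They showed that if the activation is \emph{shaped} towards the identity, as proposed in \cite{Martens}, then the Gram matrix of the hidden layers converges to a diffusion. They also named a theory of training in this limit as the goal.

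This paper proves that training converges in the proportional limit, and identifies the limit. The obstacle is that a single gradient step makes every layer depend on all the others, which destroys the Markov property in depth. We get around it by studying the network as a function of its weights, before any algorithm is run.

\subsection{Main results}

For weights $\theta=(W_0,\dots,W_L)$, with $W_0\in\bR^{N\times N_0}$, $W_L\in\bR^{1\times N}$ and $W_\ell\in\bR^{N\times N}$ otherwise, define the network $\Phi$ by
\begin{equation}\label{eq:net}
x^0=\bx,\qquad h^\ell=W_\ell x^\ell,\qquad x^{\ell+1}=N^{-1/2}\varphi(h^\ell),\qquad \Phi(\bx;\theta)=h^L .
\end{equation}
We fix inputs $\bx_1,\dots,\bx_m\in\bR^{N_0}$, which may include test points. Throughout, $N\to\infty$, $L=L(N)\to\infty$ and $L/N\to\tau\in[0,\infty)$.

\begin{assumption}\label{ass:act}
The activation is $\varphi(t)=t+L^{-1/2}\psi(t)+L^{-1}\chi_L(t)$. The function $\psi$ is smooth, even and Lipschitz, with $\psi(0)=0$. The functions $\chi_L$ are smooth and odd, satisfy $-2L\le\chi_L'\le C$, and converge pointwise to some $\chi$. Each derivative of $\psi$ and of $\chi_L$ is bounded in absolute value by a polynomial that does not depend on $L$.
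\end{assumption}

\begin{assumption}\label{ass:weights}
The entries of the initial weights $\theta_0$ are i.i.d.\ with a fixed symmetric sub-Gaussian law of variance $1$. If $\psi\not\equiv0$, this law is Gaussian.
\end{assumption}

\begin{example}
Taking $\psi=c\log\cosh$ gives a smooth version of the shaped ReLU of \cite{LNR}. Taking $\varphi(t)=\sqrt L\tanh(t/\sqrt L)$ gives $\psi=0$ and $\chi(t)=-t^3/3$. This is the ordinary critical $\tanh$ network, with its input divided and its output multiplied by $\sqrt L$. Its weights may be uniform, Rademacher, or sparse with a fixed density.
\end{example}

Both assumptions are in force from now on. Run the network with weights $\theta_0+u/\sqrt L$. Let $f(u)\in\bR^m$ be the vector of outputs, and $Q(u)\in\bR^{m\times m}$ the Gram matrix of the last hidden layers $x^L$. We set
\[
F_N(u)=\big(f(u),Q(u)\big),\qquad \Theta(u)=Df(u)\,Df(u)^\top .
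\]
We call $F_N$ the \emph{landscape} of the network. The matrix $\Theta$ is the NTK divided by $L$. Gradient descent commutes with rotations of $u$, so we compare landscapes up to rotation.

\begin{definition}
Let $\mathcal H$ be the Hilbert space of square-summable sequences, and write $\|F\|_{r,R}=\max_{j\le r}\sup_{|u|\le R}\|D^jF(u)\|_{\mathrm{op}}$. Consider the closure, for these seminorms, of the smooth maps $\mathcal H\to\bR^m\times\bR^{m\times m}$ that depend on finitely many linear functionals. On this space put
\[
d(F,F')=\inf_{O}\sum_{k\ge1}2^{-k}\min\big(1,\|F-F'\circ O\|_{k,k}\big),
\]
where $O$ runs over the orthogonal operators on $\mathcal H$. Identifying maps at distance zero gives the \emph{space of landscapes} $\bL$.
\end{definition}

A map on $\bR^P$ is viewed as a map on $\mathcal H$ that depends on the first $P$ coordinates. The space $\bL$ is separable. It is also complete, because a sequence with summable consecutive distances can be rotated, term by term, into a Cauchy sequence for the seminorms.

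We now describe the limit. Given points $(\mathbf y_a,v_a)_{a\le n}$ of $\bR^{N_0}\times\bR^M$, consider the equation for $n\times n$ matrices
\begin{equation}\label{eq:sde}
\mathrm dK_t=\big(V\odot K_t+b(K_t)\big)\mathrm dt+\sqrt\tau\,K_t^{1/2}\,\mathrm dB_t\,K_t^{1/2},\qquad [K_0]_{ab}=\sprod{\mathbf y_a}{\mathbf y_b}.
\end{equation}
Here $V_{ab}=\sprod{v_a}{v_b}$, $B=(B'+B'^\top)/\sqrt2$ for a matrix $B'$ of independent Brownian motions, and
\[
[b(K)]_{ab}=\E\big[\psi(h_a)\psi(h_b)+h_a\chi(h_b)+\chi(h_a)h_b\big],\qquad h\sim\mathcal N(0,K).
\]
If $K_0$ is singular, the solution is understood as the limit in law of the solutions started from $K_0+\eps\Id$, as $\eps\downarrow0$. Proposition \ref{prop:forward} shows that these laws exist and are consistent, so $K_1$ is a random kernel on $\bR^{N_0}\times\bR^M$. Given $K_1$, sample a centred Gaussian field with this covariance. Let $\mathsf f(v)\in\bR^m$ be its values at the points $(\bx_\alpha,v)_{\alpha\le m}$, let $\mathsf Q(v)$ be the restriction of $K_1$ to these points, and put
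\[
\mathsf F_M(w)=\big(\mathsf f(w/\sqrt M),\,\mathsf Q(w/\sqrt M)\big),\qquad w\in\bR^M .
\]

\begin{theorem}[Limit of the landscape]\label{thm:landscape}
Each $\mathsf F_M$ has a smooth version, and there is a random element $F_\infty$ of $\bL$ such that
\[
F_N\xrightarrow[N\to\infty]{d}F_\infty\qquad\text{and}\qquad \mathsf F_M\xrightarrow[M\to\infty]{d}F_\infty .
\]
In particular, the law of $F_\infty$ depends only on $\tau$, $\psi$, $\chi$ and the inner products of the inputs.
\end{theorem}
\begin{proof}See Section \ref{sec:limit}.\end{proof}

With $V=0$, \eqref{eq:sde} is the covariance equation of \cite{LNR} for our class of activations, and it describes the single value $F_\infty(0)$. Theorem \ref{thm:landscape} says that one extra drift term encodes the dependence on all of the roughly $LN^2$ weights. The proof also shows that the landscape is nearly unchanged if the weights are confined to a random subspace of dimension $M$, where $M$ does not grow with $N$ or $L$ (Proposition \ref{prop:sketch}). Such a small ``intrinsic dimension'' was observed experimentally in \cite{LFLY}.

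\bigskip

Our second result is about training. Write $\Phi(\theta)=(\Phi(\bx_\alpha;\theta))_{\alpha\le m}$.

\begin{theorem}[Limit of the training dynamics]\label{thm:training}
Train all the weights, starting from $\theta_0$, in one of the following ways.
\begin{enumerate}
\item $\theta_{t+1}=\theta_t-L^{-1}\eta_t\nabla(\cL_t\circ\Phi)(\theta_t)$, for any fixed step sizes $\eta_t$ and losses $\cL_t\in C^1(\bR^m)$.
\item $\dot\theta_t=-L^{-1}\nabla(\cL\circ\Phi)(\theta_t)$, for any loss $\cL\in C^2(\bR^m)$ that is bounded below.
\end{enumerate}
Let $u_t=\sqrt L(\theta_t-\theta_0)$. Then $t\mapsto(f(u_t),Q(u_t),\Theta(u_t))$ converges in law, uniformly on bounded sets of times. The limit is the same process for the landscape $F_\infty=(f,Q)$, with $u_0=0$ and
\begin{equation}\label{eq:gd}
u_{t+1}=u_t-\eta_t\nabla(\cL_t\circ f)(u_t),\qquad\text{respectively}\qquad \dot u_t=-\nabla(\cL\circ f)(u_t).
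\end{equation}
It is also the limit, as $M\to\infty$, of \eqref{eq:gd} run on $\mathsf F_M$.
\end{theorem}
\begin{proof}See Section \ref{sec:gd}.\end{proof}

Since the loss may change with $t$, this covers mini-batches. At $t=0$ it gives the limiting law of the NTK matrix, whereas \cite{HN,SK} compute low moments (for ReLU). Joint depth and width limits of training have been proved for residual networks \cite{CCM}, in a scaling with a deterministic limit. Work of Hanin, Li and Noci on feature learning in the proportional limit has been announced in a lecture \cite{HLN}. We know it only from this announcement, and it may overlap with Theorems \ref{thm:training} and \ref{thm:lazy}. We are not aware of an earlier proof that the training of non-linear networks converges in this limit.

\bigskip

The last result locates the boundary of NTK theory.

\begin{theorem}[Training is lazy if and only if $\tau=0$]\label{thm:lazy}
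Let $F_\infty=(f,Q)$.
\begin{enumerate}
\item If $\tau=0$, then almost surely $f$ is affine, $Q$ is constant, and $\Theta$ equals the deterministic matrix $\vartheta_1$. Here $\vartheta_0=0$ and
\[
[\dot\vartheta_t]_{\alpha\beta}=[K_t]_{\alpha\beta}+\E\big[\psi'(h_\alpha)\psi'(h_\beta)+\chi'(h_\alpha)+\chi'(h_\beta)\big][\vartheta_t]_{\alpha\beta},
\]
where $h\sim\mathcal N(0,K_t)$ and $K$ solves \eqref{eq:sde} for the points $(\bx_\alpha,0)$.
\item Let $\tau>0$, $m=1$ and $\bx_1\ne0$. Then $\Theta(0)$ has positive variance. Under gradient flow for $\cL(f)=\frac12(f-y)^2$, the feature kernel $Q(u_t)$ and the gradient $\nabla f(u_t)$ each have a non-zero derivative at $t=0$ with positive probability.
\item If, in (2), $\varphi$ is the identity and $|\bx_1|=1$, then $\E\Theta(0)=1$ and
\begin{align*}
\E\,\Theta(0)^2&=\frac23e^{2\tau}\int_0^1(1-r)(1+2e^{-3\tau r})\,\mathrm dr,\\
\E\,\frac{\mathrm d}{\mathrm dt}\Theta(u_t)\Big|_{t=0}&=-\frac43e^{2\tau}\int_0^1(1-r)(1-e^{-3\tau r})\,\mathrm dr .
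\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}See Sections \ref{sec:lazy}, \ref{sec:rich} and \ref{sec:linear}.\end{proof}

The usual proofs of lazy training, which concern ReLU networks, need the width to be a high power of the depth \cite{ALS,Arora}. A width linear in the depth was known to suffice for the global convergence of linear networks \cite{DH}. For the non-linear networks considered here, $N\gg L$ is sufficient for laziness, and no constant multiple of $L$ is. Part (3) is an exact counterpart of the estimates in \cite{HN}.

\subsection{Overview of the method}

\subsubsection{Random directions as extra inputs} Move the weights along $M$ independent Gaussian directions. The layers stay independent, so the coordinates $v\in\bR^M$ of the displacement behave like extra inputs. The diffusion approximation of \cite{LNR} then gives \eqref{eq:sde}.

\subsubsection{Uniform estimates} Gradients are not independent of the weights. To reach them we bound the derivatives of $F_N$ on a whole ball, with no loss in its dimension. We remove the layers one at a time from the top, as in the classical bounds on Rademacher complexity (see \cite{GRS}). Here we can only afford to lose a factor $1+O(1/L)$ per layer, while the Lipschitz constant of $\varphi$ is $1+O(L^{-1/2})$. Parity resolves this: after flipping the signs of neurons at random, the term $L^{-1/2}\psi$ becomes a centred noise of variance $O(1/L)$.

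\subsubsection{Dimension reduction} The uniform estimates show that $F_N$ is close to a Gaussian smoothing of itself. The Taylor coefficients of the smoothing have bounded Hilbert--Schmidt norms. As in weak regularity lemmas \cite{FK}, it therefore depends on boundedly many directions, up to a small error. A random subspace of large fixed dimension sees these directions almost isometrically, which links the first two steps.

\subsection{Possible generalizations} We do not treat the non-smooth shaped ReLU, sparse weights of vanishing density as in \cite{MHS}, or data sets and training times that grow with $N$. The proofs give no useful rate. We expect universality to hold for $\psi\not\equiv0$ as well. The only step that prevents this is case (c) of Lemma \ref{lem:layer}.

\subsection{Notation and nomenclature}

We write $\delta=L^{-1/2}$, so that $1/N\le C\delta^2$. Constants $C,c>0$ may change from line to line and never depend on $N$, $L$ or $M$. The symbols $|\cdot|$ and $\sprod\cdot\cdot$ denote Euclidean or Frobenius norms and inner products, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $\odot$ is the entrywise product. The letters $G$ and $\gamma$ denote standard Gaussian vectors or matrices, independent of everything else. A random vector $Y$ is \emph{$\kappa$-sub-Gaussian} if $\bP(|\sprod Yt|>\kappa s)\le2e^{-s^2}$ for all unit vectors $t$ and all $s>0$.

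We pad the inputs with zeros and read the output as the first coordinate of $h^L$. All $W_\ell$ are then $N\times N$ and $\theta\in\bR^P$, with $P=(L+1)N^2$. This does not change $F_N$ as an element of $\bL$. Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian vectors of $\bR^P$, independent of $\theta_0$, with blocks $\xi_{j,\ell}\in\bR^{N\times N}$. We put
\[
\Xi w=\frac1{\sqrt M}\sum_{j\le M}w_j\xi_j,\qquad \hat F_{N,M}(u,w)=F_N(u+\Xi w),\qquad F_{N,M}(w)=F_N(\Xi w).
\]
Finally, $\cG_\ell$ is the $\sigma$-field generated by the blocks of $\theta_0,\xi_1,\xi_2,\dots$ of index less than $\ell$.

\section{A diffusion limit for perturbed weights}\label{sec:forward}

Fix points $(\mathbf y_a,v_a)_{a\le n}$. Let $x_a^\ell,h_a^\ell$ be given by \eqref{eq:net} for the input $\mathbf y_a$ and the weights $\theta_0+\delta\sum_j[v_a]_j\xi_j$. Let $K^\ell$ be the Gram matrix of $(x^\ell_a)_a$.

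\begin{proposition}\label{prop:forward}
The solution $K$ of \eqref{eq:sde} is well defined, and it stays positive definite if $K_0$ is. The process $(K^{\lfloor tL\rfloor})_{t\le1}$ and the outputs $([h^L_a]_1)_a$ converge jointly in law to $K$ and a vector with conditional law $\mathcal N(0,K_1)$.
\end{proposition}

\begin{proof}
Suppose first that $K_0$ is positive definite. The coefficients of \eqref{eq:sde} are smooth on the open cone of such matrices. Since $\Tr b(K)\le C\Tr K$, the trace does not explode. Gaussian integration by parts gives
\[
b(K)=\E[\psi(h)\psi(h)^\top]+K\Delta+\Delta K,\qquad \Delta=\operatorname{diag}(\E\chi'(h_a)).
\]
The first term and $V\odot K$ are positive semidefinite. By It\^o's formula, $\log\det K$ has martingale part $\sqrt\tau\Tr B$ and drift at least $2\Tr\Delta-C$, which is bounded below while $\Tr K$ is bounded. So the solution is unique and never leaves the open cone.

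Given $\cG_\ell$, the vectors $H_i=([h_a^\ell]_i)_a$ are i.i.d., symmetric and $C\sqrt{\Tr K^\ell}$-sub-Gaussian, with covariance $K^\ell+\delta^2V\odot K^\ell$. Also $K^{\ell+1}=N^{-1}\sum_i\varphi(H_i)\varphi(H_i)^\top$. Stop when $K^\ell$ leaves a given compact subset of the open cone. Stop also if $\ell\ge1$ and some coordinate of some $x_a^\ell$ exceeds $N^{-1/4}$ in absolute value. Since $|\varphi(t)|\le C|t|$, the second rule is triggered with probability at most $CLNe^{-c\sqrt N}$.

Before stopping, and for $\ell\ge1$, Lindeberg's theorem shows that $H_i$ is asymptotically $\mathcal N(0,K^\ell)$, uniformly, and its moments are bounded. By symmetry, $\E[H_i\psi(H_i)^\top\mid\cG_\ell]=0$. Hence the increment $K^{\ell+1}-K^\ell$ has conditional mean
\[
\delta^2\big(V\odot K^\ell+b(K^\ell)+o(1)\big),
\]
its entries $(a,b)$ and $(c,d)$ have conditional covariance $N^{-1}(K^\ell_{ac}K^\ell_{bd}+K^\ell_{ad}K^\ell_{bc}+o(1))$, and its fourth moment is $O(\delta^4)$. The last bound also holds at $\ell=0$, so that step is negligible. The diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, with the coefficients modified outside the compact set, gives convergence up to the exit time. Exhausting the cone removes the stopping. Lindeberg's theorem at layer $L$ then gives the outputs.

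If $K_0$ is singular, add $\sqrt\eps$ to coordinate $N_0+a$ of $\mathbf y_a$. This changes $K_0$ to $K_0+\eps\Id$. Mark the resulting vectors with a tilde. The odd part of $\varphi$ is $(1+C\delta^2)$-Lipschitz, the even part is $C\delta$-Lipschitz, and their contributions are orthogonal by symmetry. Therefore
\[
\E\big[|x_a^{\ell+1}-\tilde x_a^{\ell+1}|^2\,\big|\,\cG_\ell\big]\le(1+C\delta^2)|x_a^\ell-\tilde x_a^\ell|^2,
\]
and the same holds for $|x_a^\ell|^2$. By the maximal inequality for supermartingales, $\max_\ell|K^\ell-\tilde K^\ell|$ and the difference of the outputs tend to $0$ in probability as $\eps\to0$, uniformly in $N$. So the limits in $\eps$ and in $N$ exist and commute.
\end{proof}

\section{Uniform estimates on the landscape}\label{sec:uniform}

This section proves the following bound. The proofs of Lemmas \ref{lem:layer} and \ref{lem:linear} are in Section \ref{sec:aux}.

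\begin{proposition}\label{prop:uniform}
For all $r$ and $R$,
\[
\lim_{A\to\infty}\ \sup_{M\ge1}\ \limsup_{N\to\infty}\ \bP\big(\|\hat F_{N,M}\|_{r,R}>A\big)=0 .
\]
\end{proposition}

\subsection{Comparison inequalities}

For a continuous real process $Y$ on a compact metric space $Z$, let
\[
\cM(Y)=\big\|(\sup\nolimits_ZY)_+\big\|_4 .
\]
This functional is monotone and subadditive. By Jensen's inequality, adding a conditionally centred process to $Y$ can only increase it. We use four standard facts, in which $a:Z\to\bR$ is any deterministic continuous function.

\begin{itemize}
\item[(F1)] If $Y,Y'$ are centred Gaussian processes, and the values and increments of $Y$ have no larger variances than those of $Y'$, then $\cM(a+Y)\le\cM(a+Y')$.
\item[(F2)] If $\eps_i$ are independent uniform signs, $t_i:Z\to\bR$, and $\phi_i$ are $1$-Lipschitz with $\phi_i(0)=0$, then $\cM(a+\sum\eps_i\phi_i(t_i))\le\cM(a+\sum\eps_it_i)$.
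\item[(F3)] If $\|\cdot\|$ is a seminorm on $\bR^D$ and $Y$ is $\kappa$-sub-Gaussian, then $\|Y\|$ is $C\kappa\,\E\|G\|$-sub-Gaussian, with $C$ universal.
\item[(F4)] If $\eta_i\ge0$ are i.i.d.\ and $p\in\mathbb N$, then $\E(N^{-1}\sum_{i\le N}\eta_i)^p\le(\E\eta_1)^p+p^2N^{-1}\E\eta_1^p$.
\end{itemize}

With $\E\sup$ in place of $\cM$, (F1) is the Sudakov--Fernique inequality for processes with equal means \cite[Theorem 2.2.3]{AT}. Likewise (F2) is the contraction principle \cite[Section 4.5]{LT}, which follows one sign at a time from $\phi_i(t)-\phi_i(t')\le|t-t'|$. To pass to $\cM$, add a point to $Z$ at which the process equals a constant $t\ge0$, and use $s_+^4=12\int_0^\infty t^2(s-t)_+\mathrm dt$. Fact (F3) is Talagrand's comparison theorem \cite[Section 8.6]{Ver}. For (F4), expand the power and apply H\"older's inequality to the terms with a repeated index.

\subsection{Removing one layer}\label{sec:onelayer}

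Fix integers $n,q\ge1$ and a constant $\kappa$. Let $\ba:Z\to\bR^{D\times n}$ be continuous, put $\|\bw\|_\ba=\sup_z|\ba(z)^\top\bw|$, and assume that $\E\|G\|_\ba\le\kappa$. Let $\bW\in\bR^{N\times D}$ have i.i.d.\ symmetric $\kappa$-sub-Gaussian rows $\bw_i$, and put $H_i(z)=\ba(z)^\top\bw_i$. Let $g\in\bR^{N\times n}$ be independent of $\bW$. We assume that its rows $g_i$ are i.i.d.\ and symmetric with covariance $S$, and that their $j$-th coordinate is $\kappa S_{jj}^{1/2}$-sub-Gaussian.

Call a $C^1$ map $T':\bR^n\to\bR^n$ \emph{tame} if $T'(0)=0$ and $\|DT'(y)\|\le\kappa(1+|y|)^q$. We consider three cases for a map $T:\bR^n\to\bR^n$.
\begin{itemize}
\item[(a)] $n=1$ and $T=T_0+\delta T_1$, where $T_0$ is odd and $(1+\kappa\delta^2)$-Lipschitz, and $T_1$ is even and $\kappa$-Lipschitz with $T_1(0)=0$.
\item[(b)] $T=\mathrm{id}+\delta^2T_2$, where $T_2$ is tame.
\item[(c)] $T=\mathrm{id}+\delta T_1+\delta^2T_2$, where $T_1,T_2$ are tame and $T_1$ is even. Moreover, $\bW$ is standard Gaussian and $g$ is Gaussian.
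\end{itemize}

\begin{lemma}\label{lem:layer}
In each case there are random matrices $\hat g\in\bR^{N\times n}$ and $\Gamma\succeq0$ such that, for every continuous $a:Z\to\bR$,
\[
\cM\Big(a+\frac1{\sqrt N}\sum_i\sprod{g_i}{T(H_i)}\Big)\le\cM\Big(a+\Big\langle\frac{\bW^\top\hat g}{\sqrt N}+\delta G\Gamma^{1/2},\ba\Big\rangle\Big)+C\delta^2\sqrt{\Tr S}.
\]
They are built from $g$ and from independent auxiliary randomness, by a rule that does not depend on $T$, $\ba$ or $a$. The matrix $S'=N^{-1}\hat g^\top\hat g+\delta^2\Gamma$ satisfies $\|S'_{jj}\|_4\le S_{jj}+C\delta^2\Tr S$. The constants depend only on $n,q,\kappa$ and $\sup L/N$.
\end{lemma}

For $y:Z\to\bR^N$, define its \emph{width} by $\omega(y)=\|\sup_z|\sprod G{y(z)}|\|_2$, the norm being taken over $G$ only. Note that $\sup_z|y(z)|\le\omega(y)$. The next lemma says that linear layers do not lose width.

\begin{lemma}\label{lem:linear}
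For $0\le k\le L$ and deterministic $y$, the vector $g=N^{-k/2}W_1^\top\cdots W_k^\top G$ satisfies $\|\sup_z|\sprod g{y(z)}|\|_2\ge c\,\omega(y)$.
\end{lemma}

\subsection{Removing a block of layers}

Fix an input, $r\ge0$, $R\ge1$ and $\eps\in(0,1]$. For $p=(u,w)$, let $x^\ell(p)$ be the hidden layers for the weights $\theta_0+\delta(u+\Xi w)$. Let $Z$ be the set of $z=(p,\dot p)$ with $|p|\le R$ and $|\dot p|\le\eps$, and define
\[
x^{\ell,j}(z)=\frac1{j!}\frac{\mathrm d^j}{\mathrm dt^j}x^\ell(p+t\dot p)\Big|_{t=0},\qquad\omega_\ell^j=\omega(x^{\ell,j}),\qquad0\le j\le r .
\]
Let $X^\ell(z)$ be the matrix with columns $x^{\ell,0},\dots,x^{\ell,r}$. Write $U_\ell,\dot U_\ell$ for the blocks of $u,\dot u$, and set $\bv(z)=(v,\dot v)=(w,\dot w)/\sqrt M$. Let $\tilde X^\ell$ and $e$ be the matrices whose $j$-th columns are
\[
v\otimes x^{\ell,j}+\dot v\otimes x^{\ell,j-1}\qquad\text{and}\qquad\delta\big(U_\ell x^{\ell,j}+\dot U_\ell x^{\ell,j-1}\big),
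\]
with $x^{\ell,-1}=0$. Let $T$ send $(y_0,\dots,y_r)$ to the first $r+1$ Taylor coefficients of $t\mapsto\varphi(\sum_jy_jt^j)$ at $0$. In the notation of Section \ref{sec:onelayer}, the $i$-th row of $X^{\ell+1}$ is
\begin{equation}\label{eq:jet}
N^{-1/2}\,T(H_i+e_i),\qquad\text{with}\quad\bW=[W_\ell\ \xi_{1,\ell}\cdots\xi_{M,\ell}],\quad\ba=\begin{pmatrix}X^\ell\\ \delta\tilde X^\ell\end{pmatrix}.
\end{equation}
If $r=0$ we use case (a) of Lemma \ref{lem:layer}. If $r\ge1$ we use case (c) for Gaussian weights, and case (b) otherwise.

Put $\rho_\ell(z)^2=|U_\ell|^2+|\dot U_\ell|^2$, so that $\sum_\ell\rho_\ell^2\le R^2+1$. On the event $\max_j\omega_\ell^j\le A$ we have, with constants depending on $A$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
|e(z)|\le C\delta\rho_\ell(z),\qquad|\tilde X^\ell(z)|\le C|X^\ell(z)|,\\
|\tilde X^\ell(z)-\tilde X^\ell(z')|\le C\big(|X^\ell(z)-X^\ell(z')|+|\bv(z)-\bv(z')|\big).
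\end{gathered}
\end{equation}
Also $\|\sup_z|\sprod\gamma\bv|\|_4\le C$, because $\bv\in\bR^{2M}$ and $|\bv|\le(R+1)/\sqrt M$. Together with (F1), this gives $\E\|G\|_\ba\le C$ on the same event.

\begin{lemma}\label{lem:block}
Let $A\ge1$, $s\in(0,1]$ and $k\le k'\le L$, with $k'-k\le sL$. Let $\ell_*$ be the first $\ell\in[k,k']$ at which $\max_j\omega^j_\ell>A$, or $k'$ if there is none. On the event $\max_j\omega_k^j\le A$,
\[
\E\big[(\omega_{\ell_*}^j)^4\,\big|\,\cG_k\big]^{1/4}\le C\big(\omega_k^j+\sqrt s\big),\qquad0\le j\le r .
\]
The constant depends on $A,r,R$, but not on $s$ or $\eps$.
\end{lemma}

\begin{proof}
Condition on $\cG_k$ and fix $j$. Let $\bar X^\ell=X^\ell$ for $\ell\le\ell_*$, and $\bar X^{\ell+1}=N^{-1/2}W_\ell\bar X^\ell$ for $\ell\ge\ell_*$. For $\ell\ge\ell_*$, this is \eqref{eq:jet} with $T=\mathrm{id}$, $\tilde X=0$ and $e=0$, except that $\E\|G\|_\ba$ need not be bounded. No such bound is needed there. Indeed, for $T=\mathrm{id}$ the inequality of Lemma \ref{lem:layer} holds for every $\ba$, by (F2) in case (a) and by Jensen's inequality in cases (b) and (c), where $\hat g=g$.

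We construct matrices $g^\ell\in\bR^{N\times(r+1)}$ and numbers $\nu_\ell\ge0$ by downward induction, independent of $\cG_\ell$. Conditionally on variables that determine $\nu_\ell$, the matrix $g^\ell$ will satisfy the hypotheses of Section \ref{sec:onelayer} with some covariance $S_\ell$. Define
\[
\cM_\ell=\cM\Big(\sqrt s\sum_{\ell\le i<k'}\rho_i^2+\sqrt{\nu_\ell}\,\sprod\gamma\bv+\sprod{g^\ell}{\bar X^\ell}\Big).
\]
We start with $\nu_{k'}=0$, and with $g^{k'}$ equal to $G$ in column $j$ and to $0$ elsewhere. By the symmetry of $G$, and by Lemma \ref{lem:linear} applied conditionally on $\cG_{\ell_*}$,
\begin{equation}\label{eq:top}
\|\omega^j_{\ell_*}\|_4\le C\cM_{k'} .
\end{equation}

To go from $\ell+1$ to $\ell$, condition on $\cG_\ell$, on $\gamma$, and on the variables attached to $g=g^{\ell+1}$. We make three substitutions in $\cM_{\ell+1}$.

\emph{Step 1.} We remove $e$. By Cauchy--Schwarz and \eqref{eq:bounds}, for $\ell<\ell_*$,
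\[
\Big|\frac1{\sqrt N}\sum_i\sprod{g_i}{T(H_i+e_i)-T(H_i)}\Big|\le\delta\rho_\ell\Delta\le\sqrt s\,\rho_\ell^2+\frac{\delta^2\Delta^2}{\sqrt s},
\]
where $\Delta^2=CN^{-1}\sum_i|g_i|^2(1+\|\bw_i\|_\ba)^{2q}$. By (F3), the conditional $L^4$ norm of $\Delta^2$ is at most $C\Tr S_{\ell+1}$.

\emph{Step 2.} We apply Lemma \ref{lem:layer}, which produces $\hat g$, $\Gamma$ and $S'$. These are independent of $\cG_\ell$. Given them, the new process has the law of
\[
\big\langle N^{-1/2}W_\ell^\top\hat g+\delta G\Gamma^{1/2},\bar X^\ell\big\rangle+\delta\big\langle G'S'^{1/2},\tilde X^\ell\big\rangle .
\]

\emph{Step 3.} By (F1) and \eqref{eq:bounds}, the last term may be replaced by
\[
C_0\delta\sqrt{\Tr S'}\big(\sprod{G''}{\bar X^\ell}+\sprod{\gamma'}\bv\big),
\]
for some constant $C_0$. We therefore set
\[
g^\ell=N^{-1/2}W_\ell^\top\hat g+\delta G\big(\Gamma+C_0^2(\Tr S')\Id\big)^{1/2},\qquad\nu_\ell=\nu_{\ell+1}+C_0^2\delta^2\Tr S' .
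\]
Given $(\hat g,\Gamma,\nu_\ell)$, the rows of $g^\ell$ are i.i.d.\ and symmetric, with covariance $S_\ell=S'+C_0^2\delta^2(\Tr S')\Id$. Each entry is a linear combination of independent weights and Gaussians, so the sub-Gaussian hypothesis holds with a constant that does not depend on $\ell$. The rows are Gaussian if the weights are. This completes the construction, and Minkowski's inequality gives
\begin{equation}\label{eq:step}
\cM_{\ell+1}\le\cM_\ell+C\delta^2s^{-1/2}\big(1+\|\Tr S_{\ell+1}\|_4\big).
\end{equation}

By Lemma \ref{lem:layer}, each of $\|[S_\ell]_{ii}\|_4$ and $\|\nu_\ell\|_4$ grows by at most $C\delta^2\|\Tr S_{\ell+1}\|_4$ in one step. There are at most $s/\delta^2$ steps. Hence $\|\Tr S_\ell\|_4\le C$ throughout, $\|\nu_k\|_4\le Cs$, and $\|[S_k]_{ii}\|_4\le Cs$ for $i\ne j$. Applying (F3) to each column of $g^k$,
\[
\cM_k\le C\sqrt s+C\sum_i\|[S_k]_{ii}\|_4^{1/2}\,\omega_k^i\le C\big(\omega_k^j+\sqrt s\big).
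\]
The errors in \eqref{eq:step} add up to at most $C\sqrt s$, and \eqref{eq:top} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Let $\omega_\ell^j$ now denote the widths for $\eps=1$. For general $\eps$ they equal $\eps^j\omega_\ell^j$. Fix a small $s$. For large $N$, cut $[0,L]$ into at most $2/s$ consecutive blocks of length at most $sL$, numbered $b=1,2,\dots$

First take $r=0$. For any $\lambda>0$, the vectors $x^\ell/\lambda$ follow the same recursion with the activation $\varphi(\lambda\,\cdot)/\lambda$. This is in case (a) with the same $\kappa$, so Lemma \ref{lem:block} applies to $x^\ell/\lambda$ with $A=1$ and a constant independent of $\lambda$. By Markov's inequality, if $\omega^0\le\lambda\sqrt s$ at the start of a block, then $\omega^0\le\lambda$ throughout the block, except with conditional probability $Cs^2$. Use $\lambda=(1+|\bx|)s^{-b/2}$ in block $b$. Then $\max_\ell\omega_\ell^0$ is bounded by a constant depending on $s$, except with probability $Cs$. So it is tight, uniformly in $M$.

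Now let $r\ge1$, and choose $A\ge1$ so that $\bP(\max_\ell\omega_\ell^0>A)$ is small. In block $b$, apply Lemma \ref{lem:block} with $\eps=\eps_b=(\sqrt s/A)^{b-1}$. Suppose that, at the start of the block, $\omega^0\le A$ and $\eps_b^j\omega^j\le\sqrt s$ for all $j\ge1$. Outside an event of conditional probability $Cs^2$, either $\omega^0$ exceeds $A$ in the block, or $\eps_b^j\omega^j\le A$ throughout it for all $j$. In the second case, $\eps_{b+1}^j\omega^j\le\sqrt s$ for $j\ge1$ at the start of the next block. The induction starts because $\omega_0^j=0$ for $j\ge1$. Since $s$ can be chosen after $A$, the variable $\max_{\ell,j}\omega_\ell^j$ is tight, uniformly in $M$.

The widths bound $|x^{L,j}|$, and hence the directional derivatives of $Q$. The Taylor coefficients of the output are $H_1+e_1$ at layer $L$, and their supremum over $Z$ is tight by (F3) and \eqref{eq:bounds}. By polarisation, directional derivatives control the operator norms.
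\end{proof}

\section{Dimension reduction and limit theorems}\label{sec:limit}

\subsection{The landscape depends on few directions}

\begin{proposition}\label{prop:few}
For all $R,\eps>0$ there is an integer $k$ with the following property. For large $N$, there is an orthogonal projection $\Pi$ of $\bR^P$, of rank $k$ and depending only on $\theta_0$, such that
\[
\bP\Big(\sup_{|u|\le R}|F_N(u)-F_N(\Pi u)|>\eps\Big)\le\eps .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:uniform}, choose $A$ such that $\bP(\|F_N\|_{0,R}>A)\le\eps$ for large $N$. Let $\tilde F$ be $F_N$ followed by the nearest-point projection onto the ball of radius $A$. For $\sigma\le1$,
\[
\sup_{|u|\le R}|\tilde F(u+\sigma\xi_1)-\tilde F(u)|\le\min\big(2A,\ \sigma\|\hat F_{N,1}\|_{1,R+1}\big).
\]
By Proposition \ref{prop:uniform} again, we can fix $\sigma>0$ so that the right side has mean at most $\eps^2$ for large $N$. Put $\Psi(u)=\E[\tilde F(u+\sigma\xi_1)\mid\theta_0]$. Then $\|\Psi-F_N\|_{0,R}\le\eps$ with probability at least $1-2\eps$.

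Expand $\xi\mapsto\tilde F(\sigma\xi)$ in Hermite polynomials. This gives symmetric tensors $T_j$ with
\[
\Psi(u)=\sum_{j\ge0}\frac{T_j(u,\dots,u)}{\sigma^j\sqrt{j!}},\qquad\sum_j|T_j|^2\le A^2 .
\]
The quadratic form $y\mapsto\sum_{j\ge1}|T_j(y,\cdot,\dots,\cdot)|^2$ has trace at most $A^2$. Let $\Pi$ project onto its top $k$ eigenvectors. Then $|T_j(y,\cdot,\dots,\cdot)|\le A|y|/\sqrt k$ whenever $\Pi y=0$. Replacing $u$ by $\Pi u$ one argument at a time, we get
\[
\sup_{|u|\le R}|\Psi(u)-\Psi(\Pi u)|\le\frac A{\sqrt k}\sum_{j\ge1}\frac{jR^j}{\sigma^j\sqrt{j!}} .
\]
This is at most $\eps$ for a suitable $k$, which proves the claim with $3\eps$ in place of $\eps$.
\end{proof}

\subsection{Random subspaces}

\begin{proposition}\label{prop:sketch}
For every $\eps>0$, $\displaystyle\lim_{M\to\infty}\limsup_{N\to\infty}\bP\big(d(F_N,F_{N,M})>\eps\big)=0$.
\end{proposition}

\begin{proof}
Fix $R\ge1$ and $\eps\in(0,1)$. Every statement below holds for $M$ large and then $N$ large. We will find an orthogonal $O$ such that
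\begin{equation}\label{eq:C0}
\|F_{N,M}-F_N\circ O\|_{0,R}\le7\eps\quad\text{with probability at least }1-8\eps .
\end{equation}
This is enough. Indeed, the derivatives of all orders of both maps are tight by Proposition \ref{prop:uniform}. The Landau--Kolmogorov interpolation inequality on unit segments, followed by polarisation, then upgrades \eqref{eq:C0} to every seminorm $\|\cdot\|_{r,R-1}$.

Choose $A\ge1$, independent of $M$, such that with probability $1-\eps$ both $F_N$ and $F_{N,M}$ are $A$-Lipschitz on the ball of radius $2R$. Let $\mathcal S$ be an $(\eps/A)$-net of the ball of radius $R$ in $\bR^M$, with at most $e^{c_0M}$ points, where $c_0=\log(1+2RA/\eps)\ge1$. Put $R'=2R\sqrt{c_0}$, and take $\Pi$ from Proposition \ref{prop:few} for $(R',\eps)$.

Given $\theta_0$, let $\mathcal E$ be the closed set of $\xi\in\bR^P$ such that
\[
|F_N(u+\sigma\xi)-F_N(\Pi u+\sigma\Pi\xi)|\le3\eps\qquad\text{for all }|u|\le R',\ 0\le\sigma\le R/\sqrt M .
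\]
Take $\xi=\xi_1$, and compare the two terms with $F_N(u)$ and $F_N(\Pi u)$. If $t=RM^{-1/2}\max(1,|\Pi\xi_1|)$ is at most $1$, both errors are at most $t\|\hat F_{N,1}\|_{1,R'+1}$. The rank of $\Pi$ is fixed, so $t\to0$ in probability as $M\to\infty$. Hence $\bP(\xi_1\notin\mathcal E)\le2\eps$. Therefore, with probability at least $1-4\eps$, the set $\mathcal E$ has Gaussian measure at least $1/2$.

Fix such a $\theta_0$ and a non-zero $w\in\mathcal S$. Then $\Xi w=\sigma\xi$, where $\sigma=|w|/\sqrt M$ and $\xi$ is standard Gaussian. By Gaussian concentration \cite[Section 1.1]{LT}, $\xi$ is within distance $R'/\sigma$ of $\mathcal E$, except with probability
\[
e^{-R'^2/2\sigma^2}\le e^{-2c_0M}.
\]
In that case $\Xi w=u+\sigma\xi'$ with $|u|\le R'$ and $\xi'\in\mathcal E$. A union bound shows that, with probability at least $1-5\eps$,
\begin{equation}\label{eq:netbound}
|F_{N,M}(w)-F_N(\Pi\Xi w)|\le3\eps\qquad\text{for all }w\in\mathcal S .
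\end{equation}

In an orthonormal basis of the range of $\Pi$, the map $\Pi\Xi$ is a $k\times M$ matrix of independent $\mathcal N(0,1/M)$ entries. Its singular values tend to $1$ as $M\to\infty$. So, with probability $1-\eps$, there is a map $J$ with $JJ^\top=\Pi$ and $\|\Pi\Xi-J\|_{\mathrm{op}}\le\eps/(AR)$. By \eqref{eq:netbound} and the Lipschitz bounds, $|F_{N,M}(w)-F_N(Jw)|\le6\eps$ for all $|w|\le R$.

Extend $J$ and $\Pi$ by zero to $\mathcal H$. They are partial isometries with the same finite-dimensional range, so $J=\Pi O$ for some orthogonal $O$. Finally, Proposition \ref{prop:few} gives $|F_N(\Pi Ow)-F_N(Ow)|\le\eps$ for all $|w|\le R$, with probability $1-\eps$. This proves \eqref{eq:C0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landscape}]
Fix $M$. By Proposition \ref{prop:forward}, the finite-dimensional distributions of $F_{N,M}$ converge to those of $\mathsf F_M$. By Proposition \ref{prop:uniform} and the Arzel\`a--Ascoli theorem, $(F_{N,M})_N$ is tight in $C^\infty(\bR^M)$. So $\mathsf F_M$ has a smooth version, and $F_{N,M}\to\mathsf F_M$ in law in $C^\infty(\bR^M)$, hence also in $\bL$.

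Let $\pi$ be the Prokhorov distance between laws on $\bL$. Proposition \ref{prop:sketch} now gives
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\pi(F_N,\mathsf F_M)=0 .
\]
The laws of the $F_N$ thus form a Cauchy sequence. Since $\bL$ is complete and separable, they converge, and the laws of the $\mathsf F_M$ have the same limit.
\end{proof}

\section{Applications to training}

\subsection{Convergence of gradient descent}\label{sec:gd}

\begin{proof}[Proof of Theorem \ref{thm:training}]
In the variable $u$, the two algorithms are exactly \eqref{eq:gd} for the landscape $F_N$. For any landscape, the gradient flow satisfies
\[
|u_t|^2\le t\int_0^t|\dot u_s|^2\,\mathrm ds\le t\big(\cL(f(0))-\inf\cL\big),
\]
and its vector field is Lipschitz on balls. So it exists for all times. If landscapes converge in every seminorm $\|\cdot\|_{2,R}$, their trajectories converge uniformly on bounded sets of times. This follows by induction on $t$ in case (1), and from Gr\"onwall's lemma in case (2). The path $(f(u_t),Q(u_t),\Theta(u_t))_t$ is unchanged when $F$ is replaced by $F\circ O$. It is therefore a continuous function on $\bL$, and Theorem \ref{thm:landscape} applies.
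\end{proof}

\subsection{The lazy regime}\label{sec:lazy}

\begin{proof}[Proof of Theorem \ref{thm:lazy}(1)]
When $\tau=0$, the kernel $K_1$ is deterministic. So $\mathsf Q(v)$ is a continuous deterministic function of $|v|$, and $\mathsf Q(w/\sqrt M)\to\mathsf Q(0)$ uniformly on balls. Hence $Q$ is constant.

The field $\mathsf f$ is smooth and Gaussian, and its law is invariant under orthogonal maps. By Fernique's theorem, the supremum of its second derivative on a unit segment from $0$ is square integrable. Thus, for $|w|\le R\le\sqrt M$, the centred Gaussian vector
\[
\mathsf r(w)=\mathsf f(w/\sqrt M)-\mathsf f(0)-D\mathsf f(0)w/\sqrt M
\]
has variance at most $CR^4/M^2$. A union bound shows that $\mathsf r\to0$ in probability, uniformly on any net of at most $e^{CM}$ points. The Lipschitz constant of $\mathsf r$ on the ball is tight by Theorem \ref{thm:landscape}. So $\mathsf r\to0$ uniformly on the ball, and $f$ is affine.

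By orthogonal invariance, the Gaussian vectors $\partial_j\mathsf f(0)$ are i.i.d. The tangent kernel $M^{-1}\sum_j\partial_j\mathsf f(0)\partial_j\mathsf f(0)^\top$ of $\mathsf F_M$ therefore converges to $\E[\partial_1\mathsf f(0)\partial_1\mathsf f(0)^\top]$. To compute its entry $(\alpha,\beta)$, let $k_\pm(t)$ be the off-diagonal entry of $K_t$ for the two points $(\bx_\alpha,s)$ and $(\bx_\beta,\pm s)$. The entry is the limit of $(k_+(1)-k_-(1))/2s^2$ as $s\to0$. The diagonal entries of $K_t$ are the same for both signs. By Gaussian integration by parts, the derivative of $[b(K)]_{\alpha\beta}$ in the off-diagonal entry is $\E[\psi'(h_\alpha)\psi'(h_\beta)+\chi'(h_\alpha)+\chi'(h_\beta)]$. So $(k_+-k_-)/2s^2$ solves a linear equation with source $(k_++k_-)/2$, whose coefficient is an average of this derivative between $k_-$ and $k_+$. Letting $s\to0$ gives the equation for $\vartheta$.
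\end{proof}

\subsection{Feature learning}\label{sec:rich}

In the rest of this section $m=1$ and $\tau>0$. Since $F_\infty$ does not depend on the law of the weights, we take them Gaussian. Consider the weights $\theta_0+\delta(v_1\xi_1+v_2\xi_2)$. A subscript $J\subseteq\{1,2\}$ denotes the derivative in $(v_j)_{j\in J}$ at $v=0$. Dropping the layer index,
\begin{equation}\label{eq:h}
h=Wx,\qquad h_j=Wx_j+\delta\xi_jx,\qquad h_{12}=Wx_{12}+\delta\xi_1x_2+\delta\xi_2x_1 .
\end{equation}

\begin{lemma}\label{lem:moments}
For all $J$ and $p$, $\E|x_J^\ell|^{p}$ is bounded uniformly in $N$ and in $\ell\le L$.
\end{lemma}
\begin{proof}See Section \ref{sec:aux}.\end{proof}

Let $\E_2$ denote the average over $\xi_2$ alone, in all layers. Define
\[
\bA=\E_2[x_2x_2^\top],\qquad\bB=\E_2[x_{12}x_2^\top+x_2x_{12}^\top].
\]

\begin{lemma}\label{lem:positive}
At layer $L$, the quantities $\E|\bA|^2$, $\E\sprod x{x_2}^2$ and $\E|\bB|^2$ are bounded away from $0$ for large $N$.
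\end{lemma}

\begin{proof}
Let $y_\ell$ be the mean squared norm, at layer $\ell$, of one of $x_2$, $\sprod x{x_2}$, $\bA$, $\bB$. We claim that
\begin{equation}\label{eq:growth}
\sqrt{y_{\ell+1}}\ge\sqrt{y_\ell+c\delta^2s_\ell}-C\delta^2,
\end{equation}
where $s_\ell$ is, respectively,
\[
\E|x|^2,\qquad\E|x|^2|x_2|^2,\qquad(\E|x_2|^2)^2,\qquad\E|\bA|^2 .
\]

Multiply row $i$ of $W_\ell$, $\xi_{1,\ell}$ and $\xi_{2,\ell}$ by an independent uniform sign $\eps_i$. This preserves their law. Up to the orthogonal map $\operatorname{diag}(\eps)$, which does not affect the four norms, it replaces $x_J^{\ell+1}$ by
\[
N^{-1/2}\big(h_J+\delta\,\eps\odot\psi(h)_J+\delta^2\chi_L(h)_J\big).
\]
The four quantities are linear or bilinear in these vectors, so averaging over $\eps$ removes the terms of order $\delta$. By Jensen's inequality and Lemma \ref{lem:moments}, $\sqrt{y_{\ell+1}}+C\delta^2$ is at least the $L^2$ norm of the same quantity computed from the vectors $N^{-1/2}h_J$.

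We evaluate these with \eqref{eq:h}. First, $\E|h_2|^2/N=\E|x_2|^2+\delta^2\E|x|^2$. Second, $\sprod h{h_2}/N$ has conditional mean $\sprod x{x_2}$ and conditional variance at least $|x|^2|x_2|^2/N$. The other two quantities are
\begin{equation}\label{eq:AB}
\begin{gathered}
N^{-1}\big(W\bA W^\top+\delta^2|x|^2\Id\big),\\
N^{-1}\big(W\bB W^\top+\delta(\xi_1\bA W^\top+W\bA\xi_1^\top)+2\delta^2\sprod x{x_1}\Id\big).
\end{gathered}
\end{equation}
The multiples of the identity contribute $O(\delta^2)$ in $L^2$. The terms containing $\xi_1$ are orthogonal to $W\bB W^\top$. For a fixed symmetric matrix $S$,
\[
\E|WSW^\top|^2=N(N+1)|S|^2+N(\Tr S)^2,\qquad\E|\xi_1SW^\top+WS\xi_1^\top|^2\ge2N^2|S|^2 .
\]
Since $\E\Tr\bA=\E|x_2|^2$, and $1/N\ge c\delta^2$ when $\tau>0$, this proves \eqref{eq:growth}.

Suppose that $s_\ell$ is bounded below for $\ell\ge t_0L$. By \eqref{eq:growth}, $\sqrt{y_\ell}$ then gains at least $\delta^2$ per step while it is below a small constant, and it never loses more than $C\delta^2$ in a step. So $y_\ell$ is bounded below for $\ell\ge t_1L$, for any $t_1>t_0$.

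By Proposition \ref{prop:forward}, $\min_\ell|x^\ell|$ converges in law to a positive variable. Hence $\E|x_2|^2$ is bounded below for $\ell\ge L/4$. By the Paley--Zygmund inequality and Lemma \ref{lem:moments}, so is $\E|x|^2|x_2|^2$. It follows that $\E\sprod x{x_2}^2$ and $\E|\bA|^2$ are bounded below for $\ell\ge L/2$, and then that $\E|\bB|^2$ is bounded below at $\ell=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lazy}(2)]
We first work at finite $N$, at $u=0$ and at layer $L$. Let $\bw$ be the first row of $W_L$. Since $f_2=\sprod{\nabla f}{\xi_2}$ and $f_{12}=\sprod{\xi_1}{\nabla^2f\,\xi_2}$, the computations in \eqref{eq:h} and \eqref{eq:AB} give
\begin{gather*}
\Theta=\E_2f_2^2=\bw^\top\bA\bw+\delta^2|x|^2,\qquad\sprod{\nabla Q}{\nabla f}=2\E_2[\sprod x{x_2}f_2]=2\bw^\top\bA x,\\
2\sprod{\xi_1}{\nabla^2f\,\nabla f}=2\E_2[f_{12}f_2]=\bw^\top\bB\bw+O(\delta),
\end{gather*}
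the last error being in $L^2$. Therefore
\begin{gather*}
\operatorname{Var}\Theta\ge2\E|\bA|^2,\qquad\E\sprod{\nabla Q}{\nabla f}^2=4\E|\bA x|^2\ge\frac{4(\E\sprod x{x_2}^2)^2}{\E|x|^2},\\
4\E|\nabla^2f\,\nabla f|^2\ge2\E|\bB|^2-O(\delta).
\end{gather*}
All three are bounded below by Lemma \ref{lem:positive}. The variables $\Theta$, $\sprod{\nabla Q}{\nabla f}$ and $|\nabla^2f\,\nabla f|$ are continuous functions on $\bL$, and all their moments are bounded by Lemma \ref{lem:moments}. So the lower bounds pass to $F_\infty$.

The derivatives of $Q(u_t)$ and $\nabla f(u_t)$ at $t=0$ are $(y-f(0))\sprod{\nabla Q}{\nabla f}$ and $(y-f(0))\nabla^2f\,\nabla f$. Finally, $f(0)\ne y$ almost surely, since $f(0)$ is conditionally Gaussian with variance $K_1>0$.
\end{proof}

\subsection{Linear networks}\label{sec:linear}

\begin{proof}[Proof of Theorem \ref{thm:lazy}(3)]
We use the notation of Section \ref{sec:forward} for four points $(\bx_1,v_a)$. Index $\bR^3$ by the pairings $\{ab,cd\}$ of $\{1,2,3,4\}$. Let $\mathbf 1$ be the vector of ones and $J=\mathbf 1\mathbf 1^\top-\Id$. Let $D$ be the diagonal matrix with entries $(1+\delta^2V_{ab})(1+\delta^2V_{cd})$. By Wick's theorem, each layer multiplies the vector $(\E K^\ell_{ab}K^\ell_{cd})$ by $(\Id+J/N)D$. The expected product of the four outputs is therefore
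\[
\mathbf 1^\top D\big((\Id+J/N)D\big)^L\mathbf 1\longrightarrow\mathbf 1^\top\exp\big(\operatorname{diag}(V_{ab}+V_{cd})+\tau J\big)\mathbf 1 .
\]
The convergence is locally uniform in complex $V$, so derivatives converge too. By Duhamel's formula and $J\mathbf 1=2\cdot\mathbf 1$, the second derivative of the limit in the diagonal entries $i$ and $j$, at $V=0$, is
\[
I_{ij}=2\int_0^1(1-r)e^{2\tau(1-r)}[e^{r\tau J}]_{ij}\,\mathrm dr,\qquad e^{r\tau J}=e^{-r\tau}\Id+\tfrac13(e^{2r\tau}-e^{-r\tau})\mathbf 1\mathbf 1^\top .
\]

Let $\mathbf e_1,\mathbf e_2$ be the basis of $\bR^2$. For $(v_a)_a=(t_1\mathbf e_1,t_2\mathbf e_1,t_3\mathbf e_2,t_4\mathbf e_2)$, the diagonal is $(t_1t_2+t_3t_4,0,0)$. The coefficient of $t_1t_2t_3t_4$ gives $\E\Theta^2=\E f_1^2f_2^2\to I_{11}$. For $(v_a)_a=(0,t_1\mathbf e_1+t_2\mathbf e_2,t_3\mathbf e_1,t_4\mathbf e_2)$, the diagonal is $(0,t_2t_4,t_1t_3)$. This gives $\E[f\,\nabla^2f(\nabla f,\nabla f)]=\E ff_{12}f_1f_2\to I_{23}$.

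The derivative of $\Theta(u_t)$ at $0$ is $2(y-f)\nabla^2f(\nabla f,\nabla f)$. The term containing $y$ is odd in $W_L$, so the mean tends to $-2I_{23}$. Lastly, the expected product of two outputs is $(1+\delta^2V_{ab})^{L+1}$, so $\E\Theta\to1$. By Lemma \ref{lem:moments}, these limits are the corresponding moments for $F_\infty$.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Unbounded multipliers}

We work in the setting of Section \ref{sec:onelayer}, and put $\Lambda(\bw)=(1+\|\bw\|_\ba)^q$. A tame map is $\kappa\Lambda(\bw_i)$-Lipschitz on a ball that contains $0$ and the range of $H_i$. The following lemma handles the dependence of this constant on $\bw_i$.

\begin{lemma}\label{lem:mult}
\begin{enumerate}
\item For $\beta\in\bR^N$ and $p\ge2$, the $L^p$ norm of $\|\sum_i\beta_i\Lambda(\bw_i)\bw_i\|_\ba$ is at most $C_p|\beta|$.
\item There is a variable $\zeta\ge0$ with all moments finite, whose law depends only on $q$ and $\kappa$, such that $\E\Psi(\Lambda(G)G)\le\E\Psi(\zeta G)$ for every convex $\Psi:\bR^D\to[0,\infty)$. Here $\zeta$ is independent of $G$.
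\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J_i=j$ when $\|\bw_i\|_\ba$ lies between its quantiles of orders $1-2^{1-j}$ and $1-2^{-j}$, with ties broken by an independent uniform variable. Then $\bP(J_i=j)=2^{-j}$ for $j\ge1$, and $\|\bw_i\|_\ba\le C\sqrt{J_i}$ by (F3). Conditioning on $J_i=j$ keeps $\bw_i$ symmetric and multiplies probabilities by at most $2^j$. So, given $J_i$, the vector $\Lambda(\bw_i)\bw_i$ is centred and $CJ_i^{(q+1)/2}$-sub-Gaussian. The sum is thus conditionally $C(\sum_i\beta_i^2J_i^{q+1})^{1/2}$-sub-Gaussian. Apply (F3) and Minkowski's inequality.

(2) Put $f_q(\bw)=(1+\|\bw\|_\ba)^q\bw$. We use induction on $q$, starting from $\zeta_0=1$. Since $f_q$ is odd, $f_q(G)$ is centred, and the Maurey--Pisier inequality \cite[Theorem 2.2]{Pisier} states that $\E\Psi(f_q(G))\le\E\Psi(\frac\pi2Df_q(G)G')$. By convexity, the right side is at most
\[
\tfrac12\E\Psi\big(\pi(1+\|G\|_\ba)^qG'\big)+\tfrac12\E\Psi\big(\pi q\,\sprod{\nabla\|G\|_\ba}{G'}\,f_{q-1}(G)\big).
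\]
For a centred vector $Y$, the function $t\mapsto\E\Psi(tY)$ is non-decreasing on $[0,\infty)$. By (F3), $1+\|G\|_\ba$ is stochastically dominated by $C(1+|\gamma|)$, with $\gamma$ a scalar. Given $G$, the variable $\sprod{\nabla\|G\|_\ba}{G'}$ is a centred Gaussian of variance at most $C^2$, because $\|\bw\|_\ba\le C|\bw|$. So we may take $\zeta_q$ equal to $\pi C^q(1+|\gamma|)^q$ or to $\pi qC|\gamma|\zeta_{q-1}$, with probability $1/2$ each.
\end{proof}

\subsection{Results in Section \ref{sec:uniform}}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
Let $\eps_i,\eps_i'$ be independent uniform signs.

\emph{Case (a).} Replacing $(g_i,\bw_i)$ by $(\eps_i'g_i,\eps_i\eps_i'\bw_i)$ preserves the law. It turns $g_iT(H_i)$ into $\eps_ig_iT_0(H_i)+\delta\eps_i'g_iT_1(H_i)$. By (F2), applied to all $2N$ signs, this may be replaced by $((1+\kappa\delta^2)\eps_i+\kappa\delta\eps_i')g_iH_i$. So the inequality holds with $\hat g_i=(1+\kappa\delta^2+\kappa\delta\eps_i)g_i$ and $\Gamma=0$. Since $\E\hat g_i^2\le(1+C\delta^2)S$, the bound on $S'$ follows from (F4).

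In the other two cases we take $\hat g=g$. For $k=1,2$, put $\Sigma_k=N^{-1/2}\sum_i\sprod{g_i}{T_k(H_i)}$, and let $\Sigma_k^\eps$ be the same sum with its $i$-th term multiplied by $\eps_i$. Condition on $g$ and $\bW$. By Jensen's inequality, the signs in $\Sigma^\eps_k$ may be replaced by $\sqrt{\pi/2}$ times standard Gaussians. Then (F1) gives, for any function $a'$ determined by $g$ and $\bW$ and any $t\ge0$,
\begin{equation}\label{eq:contract}
\cM(a'+t\Sigma_k^\eps)\le\cM\big(a'+tC_1\sprod Y\ba\big),\qquad Y=\sum_i\beta_i\Lambda(\bw_i)\bw_i\gamma_i^\top .
\end{equation}
Here $\beta_i=|g_i|/\sqrt N$, $C_1=\kappa\sqrt{\pi/2}$, and the $\gamma_i\in\bR^n$ are independent. The supremum of $|\sprod Y\ba|$ is at most the sum of the seminorms $\|\cdot\|_\ba$ of the columns of $Y$. Since $\Sigma_2$ has the same law as $\Sigma_2^\eps$, Lemma \ref{lem:mult}(1) gives $\cM(\Sigma_2)\le C\sqrt{\Tr S}$. So the term $\delta^2\Sigma_2$ goes into the error.

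\emph{Case (b).} Nothing else remains, and we take $\Gamma=0$. The bound on $S'$ follows from (F4).

\emph{Case (c).} Let $\Sigma_0=\sprod{N^{-1/2}\bW^\top g}\ba$. Replacing $(g_i,\bw_i)$ by $(\eps_ig_i,\eps_i\bw_i)$ preserves the law. It fixes $\Sigma_0$ and, since $T_1$ is even, turns $\Sigma_1$ into $\Sigma_1^\eps$. By \eqref{eq:contract}, it remains to bound $\cM(a+\Sigma_0+C_1\delta\sprod Y\ba)$. We first decouple $Y$ from $\Sigma_0$.

Write $g=G_0S^{1/2}$, with $G_0\in\bR^{N\times n}$ standard Gaussian. Let $E$ be the Gram--Schmidt orthonormalisation of $G_0$. It is a uniformly distributed frame, so the norms $\varrho_i\le1$ of its rows satisfy $\|\varrho_i\|_p\le C_pN^{-1/2}$. With a new $G'\in\bR^{n\times D}$, set
\[
\tilde\bW=(\Id-EE^\top)\bW+EG'=\bW-E\Delta,\qquad\Delta=E^\top\bW-G' .
\]
Given $G_0$, the matrix $\tilde\bW$ is standard Gaussian and independent of $E^\top\bW$, hence of $\Sigma_0$. Let $\Delta_1,\dots,\Delta_n$ be the rows of $\Delta$. The variable $\mathsf d=\sum_l\|\Delta_l\|_\ba$ has bounded moments. We have $\|\bw_i-\tilde\bw_i\|_\ba\le\varrho_i\mathsf d$, and so
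\begin{equation}\label{eq:Lambda}
|\Lambda(\bw_i)-\Lambda(\tilde\bw_i)|\le q(1+\mathsf d)^q\varrho_i\Lambda(\tilde\bw_i).
\end{equation}

Define $\tilde Y$ like $Y$, with $\tilde\bW$ in place of $\bW$. The $j$-th column of $Y-\tilde Y$ is
\[
\sum_{l\le n}\Big(\sum_i[\gamma_i]_j\beta_i\Lambda(\bw_i)E_{il}\Big)\Delta_l+\sum_i[\gamma_i]_j\beta_i\big(\Lambda(\bw_i)-\Lambda(\tilde\bw_i)\big)\tilde\bw_i .
\]
Take the seminorm $\|\cdot\|_\ba$, and then the $L^4$ norm over the $\gamma_i$. The first sum contributes at most $C\mathsf d(\sum_i\beta_i^2\varrho_i^2\Lambda(\bw_i)^2)^{1/2}$. By \eqref{eq:Lambda} and (F1), the second contributes at most $q(1+\mathsf d)^q$ times as much as $\sum_i[\gamma_i]_j\beta_i\varrho_i\Lambda(\tilde\bw_i)\tilde\bw_i$. We now integrate over the remaining variables, using H\"older's inequality and Lemma \ref{lem:mult}(1) with $p=8$. This gives
\[
\big\|\sup_z|\sprod{Y-\tilde Y}\ba|\big\|_4\le C\Big(\sum_i\|\beta_i\varrho_i\|_8^2\Big)^{1/2}\le C\sqrt{\frac{\Tr S}N}\le C\delta\sqrt{\Tr S}.
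\]
So replacing $Y$ by $\tilde Y$ costs at most $C\delta^2\sqrt{\Tr S}$.

Given $G_0$, $\Sigma_0$ and the $\gamma_i$, the vectors $\tilde\bw_i$ are independent standard Gaussians. The fourth power of the positive part of the supremum is convex in $\tilde Y$. By Lemma \ref{lem:mult}(2), we may therefore replace each $\Lambda(\tilde\bw_i)\tilde\bw_i$ in turn by $\zeta_iG_i$. After this, $C_1\tilde Y$ has the conditional law of $G\Gamma^{1/2}$, where
\[
\Gamma=C_1^2\sum_i\beta_i^2\zeta_i^2\gamma_i\gamma_i^\top .
\]
Finally, $\|\Gamma_{jj}\|_4\le C\Tr S$, which together with (F4) gives the bound on $S'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
The case $k=0$ is trivial. Otherwise write $g=N^{-1/2}W_1^\top g'$, and put $S=|g'|^2/N$ and $S_4=N^{-1}\sum_i[g']_i^4$. Then $\E S=1$. Applying (F4) at each layer gives $\E S^2\le(1+C/N)^{L}\le C$, and then $\E S_4\le C$. By the Paley--Zygmund and Markov inequalities, the event $\{S\ge1/2,\ S_4\le C\}$ has probability at least $c$ for a suitable $C$. Condition on a value of $g'$ in this event.

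Rio's inequality \cite{Rio} states that a sum of independent centred variables $\eta_i$ of total variance $1$ is within quadratic Wasserstein distance $C(\sum_i\E\eta_i^4)^{1/2}$ of $\mathcal N(0,1)$. The coordinates of $g$ are independent, and each is thus within distance $CN^{-1/2}$ of $\mathcal N(0,S)$. So we can couple $g$ with a standard Gaussian vector $\tilde G$ so that $\E|g-\sqrt S\tilde G|^2\le C$. Writing $\Omega=\|\sup_z|\sprod g{y(z)}|\|_2$ for the conditional norm, we get
\[
\sqrt S\,\omega(y)\le\Omega+C\sup_z|y(z)|\qquad\text{and}\qquad\sqrt S\,\sup_z|y(z)|\le\Omega .
\]
Hence $\Omega\ge c\,\omega(y)$ on the event, which proves the lemma.
\end{proof}

\subsection{Results in Section \ref{sec:rich}}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We use induction on $|J|$. Below, $\mathcal P$ denotes a polynomial in the norms $|x_I^\ell|$ with $I\subsetneq J$. Given $\cG_\ell$, the $N$ coordinates of $(h_I)_{I\subseteq J}$ are i.i.d.\ centred Gaussian vectors. By \eqref{eq:h}, each coordinate of $h_J$ has variance at most $|x_J^\ell|^2+\delta^2\mathcal P$. For $J=\{1,2\}$, a coordinate of $\sqrt Nx_J^{\ell+1}$ equals
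\[
\Big[(1+\delta^2\chi_L'(h))h_J+\delta^2\chi_L''(h)h_1h_2\Big]+\delta\Big[\psi'(h)h_J+\psi''(h)h_1h_2\Big].
\]
For $|J|=1$ the terms with second derivatives are absent. For $J=\emptyset$ the brackets are $h+\delta^2\chi_L(h)$ and $\psi(h)$.

In each case the first bracket is odd in $(h_I)_I$ and the second is even, so they are orthogonal. Since $|1+\delta^2\chi_L'|\le1+C\delta^2$ and $\psi'$ is bounded, the coordinate has conditional second moment at most $(1+C\delta^2)|x_J^\ell|^2+\delta^2\mathcal P$. Its moment of order $2p$ is at most $C|x_J^\ell|^{2p}+\mathcal P$. By (F4), Young's inequality and the induction hypothesis,
\[
\E|x_J^{\ell+1}|^{2p}\le(1+C\delta^2)\,\E|x_J^\ell|^{2p}+C\delta^2 .
\]
Iterating this over at most $L=\delta^{-2}$ layers gives the claim.
\end{proof}

\end{document}
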